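\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\N{\mathbb N}
\def\e{\varepsilon}\def\dq{\delta_q}\def\sq{\sigma_q}\def\ii{\mathrm i}
\def\wt{\widetilde}\def\Id{\mathrm{Id}}\def\GL{\mathrm{GL}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}
\title[Confluence at an irregular singularity]{Confluence of the Ramis--Sauloy--Zhang solutions at an arbitrary irregular singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

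\begin{abstract}
We consider a linear differential equation with an irregular singularity, and any family of linear $q$-difference equations that discretizes it with the same Newton polygon. We prove that the meromorphic solutions of Ramis, Sauloy and Zhang, normalized by constants, converge when $q$ goes to $1$, for all but finitely many directions of summation. There is no assumption on the number of slopes, their multiplicities or the resonances. In general the limit is not the usual multisum: each level is summed in its own direction, which we give explicitly. We deduce the convergence of the $q$-Stokes matrices and of Birkhoff's connection matrix, and we show that in the generic case the limits determine the Stokes matrices. This extends Sauloy's confluence theorem to irregular equations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $q>1$ be real, and put $\sq f(z):=f(qz)$, $\dq:=\frac{\sq-\Id}{q-1}$ and $\delta:=z\frac d{dz}$. Replacing $\delta$ by $\dq$ in a linear differential equation gives a family of linear $q$-difference equations. Each of them has canonical meromorphic solutions at the origin, constructed in \cite{RSZ}, and the local analytic classification rests on these solutions. In this paper we determine what they become when $q$ goes to $1$.
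\begin{center}$\ast\ast\ast$\end{center}

For non resonant Fuchsian equations, the answer is due to Sauloy \cite{S00}. The canonical solutions at $0$ and $\infty$ converge to the Frobenius solutions. Birkhoff's connection matrix converges to a locally constant matrix, whose jumps give the monodromy. The irregular case is stated as an open problem in the introductions of \cite{S04} and \cite{DVZ}, and it is left aside in \cite{RSZ}.

Several partial results are known. Confluent hypergeometric equations are treated in \cite{Z,LMX}, and generic systems of Poincar\'e rank one in \cite{LTX}. Di Vizio and Zhang \cite{DVZ} approximate Borel sums of level one by convergent $q$-series. Dreyfus \cite{D1} approximates multisums by $q$-Borel--Laplace sums, for equations with polynomial coefficients, but these sums are not the solutions of \cite{RSZ}. The confluence of the latter with several slopes is the subject of \cite{D2}, which is our starting point. There the slopes have multiplicity one, the sector is a special one, and the $q$-difference equations are built for the purpose. Here, as in Sauloy's theorem, the discretization is given in advance.
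\begin{center}$\ast\ast\ast$\end{center}

In \S\ref{s1} we define a fundamental solution $\wt U^d$ of the differential equation. Consider a formal solution with exponential part $e^Q$, where $\delta Q=az^{-k}+\cdots$, and let $\phi\in\,]-\pi,\pi[$ be the argument of $ae^{-\ii kd}$. The corresponding column of $\wt U^d$ is obtained by summing the level $\kappa$ in the direction $d+\phi/\max(\kappa,k)$. In \S\ref{s2} we recall the solutions $U^{[\lambda]}$ of \cite{RSZ}. In \S\ref{s3} we extend the confluence theorem of \cite{DVZ} to any number of levels. In \S\ref{s4} we use this to construct solutions of the adjoint equation by Mellin integrals. Our main result is proved in \S\ref{s51}; Theorem \ref{main} is the precise statement.

\begin{theointro}
Let $\Delta_q$ be any discretization of a linear differential equation $\wt\Delta$ with meromorphic coefficients, with the same Newton polygon. Let $d=\arg\lambda$ lie outside an explicit set, finite modulo $2\pi$. Then $U^{[\lambda]}$, multiplied by a constant block diagonal matrix, converges to $\wt U^d$ on an explicit sector around $d$.
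\end{theointro}

In \S\ref{s52} we obtain the rest of Sauloy's theorem. See Corollaries \ref{cor1} and \ref{cor2}, and Theorem \ref{stokes}.

\begin{theointro}
The $q$-Stokes matrices converge to transition matrices of the family $(\wt U^d)_d$. For equations with polynomial coefficients, Birkhoff's connection matrix converges to a piecewise constant matrix. If the singularities of $\Delta_q$ that tend to $0$ do so along distinct rays, the transition matrices of $(\wt U^d)_d$ and the formal invariants determine the Stokes matrices of $\wt\Delta$.
\end{theointro}

Some of our tools adapt known ones. The $q$-Laplace transformation of \S\ref{s3} comes from \cite{DVZ}, and the passage from one level to the next imitates Braaksma \cite{Br}. Lemma \ref{normal} is modelled on the Stokes cocycles of Loday-Richaud \cite{LR}, and the last step of the main proof on Sauloy's algebraic summation \cite{S04}.

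\section{Local study of linear differential equations}\label{s1}

\subsection{Formal study}
Let
$$\wt\Delta=\sum_{\nu=0}^m\wt b_\nu\delta^\nu,\qquad \wt b_\nu=\sum_{l\ge0}\wt b_{\nu,l}z^l\in\C\{z\},$$
where $\wt b_m\neq0$ and the $\wt b_\nu$ do not all vanish at $0$. We identify a solution $y$ with the column $(y,\delta y,\dots,\delta^{m-1}y)^t$. Solutions live on the Riemann surface of the logarithm $\wt\C$, so directions are real numbers.

The Newton polygon is the graph of the largest convex non decreasing function $\mathcal N$ on $[0,m]$ with $\mathcal N(\nu)\le v_0(\wt b_\nu)$, where $v_0$ is the $z$-valuation. Let $\mu_1<\dots<\mu_r$ be its positive slopes. The edge of slope $\mu_e$ joins $(\nu_{e-1},l_{e-1})$ to $(\nu_e,l_e)$, and $l_0=0$. As in \cite{RSZ}, we assume that the slopes are integers; Remark \ref{ramif} removes this assumption. For the $e$-th edge, put
$$\omega:=\nu_e-l_e/\mu_e\ge0,\qquad \beta_{\nu,l}:=\omega+l/\mu_e-\nu .$$
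On and above the polygon we have $\beta_{\nu,l}\ge0$, with equality exactly on that edge.

There is a formal fundamental solution $\hat Hz^{L}e^{\mathbf Q}$. Here $\hat H$ is a formal Laurent series in a root of $z$, the matrix $\mathbf Q$ is diagonal, and $L$ is constant and commutes with $\mathbf Q$; see \cite{VdPS}. A non zero entry $Q$ of $\mathbf Q$ satisfies $\delta Q=az^{-k}+\cdots$, where $k$ is a slope and $a\ne0$ is a root of $\sum\wt b_{\nu,l}a^\nu$, the sum being over the edge of slope $k$.

We group the columns into \emph{blocks} according to the pair $(k,\arg a)$. The columns with $Q=0$ form one block, of slope $0$. The block $j$ has slope $k_j$ and size $m_j$, and $k_1\ge k_2\ge\cdots$. Put
$$\phi_j(\theta):=\operatorname{Arg}\big(ae^{-\ii k_j\theta}\big)\in\,]-\pi,\pi],\qquad\text{and }\phi_j:=0\text{ if }k_j=0 .$$
A direction $\theta$ is \emph{polar} for $j$ if $\phi_j(\theta)=\pi$. The open intervals between these directions are the \emph{arcs} of $j$; an arc is always considered together with its block. On an arc $I$ with centre $\theta_I$ we have $\phi_j(\theta)=k_j(\theta_I-\theta)$. The block of slope $0$ has the single arc $\R$, for which we put $\theta_I=0$.

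Let $\mathcal P$ be the set of all polar directions, and
$$\Sigma:=\mathcal P\cup\{\theta\mid \phi_i(\theta)=\phi_j(\theta)\text{ for some }i\neq j\}.$$
This set is finite modulo $2\pi$. The components of $\R\setminus\Sigma$ are the \emph{chambers}. When a point $w\in\Sigma$ is under discussion, the superscripts $-$ and $+$ refer to the chambers on its left and on its right.

\subsection{Analytic study}
The \emph{levels} $\kappa_1>\dots>\kappa_s$ are the degrees in $1/z$ of the non zero differences $Q'-Q$ of entries of $\mathbf Q$. We use the factorization theorem of Ramis; see \cite{MR} and \cite[Theorem III.2.5]{LR}.

\begin{theo}\label{ramis}
One has $\hat H=\hat H_{\kappa_1}\cdots\hat H_{\kappa_s}$, where $\hat H_\kappa$ is $\kappa$-summable and is a gauge transformation between two systems with convergent coefficients. For $\mathbf d=(d_\kappa)\in\R^s$, sum each $\hat H_\kappa$ in the direction $d_\kappa+0$ and continue it analytically. This gives a fundamental solution $\wt Y^{\mathbf d}$, which is the multisum $\wt Y^\theta$ when all the $d_\kappa$ equal $\theta$.

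When $d_\kappa$ crosses a direction, a column with exponential $e^Q$ changes by a combination of columns with exponentials $e^{Q'}$, where $Q'-Q$ has degree $\kappa$ and the leading term of $\delta(Q'-Q)$ is positive in that direction.
\end{theo}

We call the last assertion the Stokes rule.

\begin{defi}
For $\theta\notin\Sigma$, let $\wt U^\theta_j$ consist of the columns of the block $j$ of $\wt Y^{\mathbf d}$, where
$$d_\kappa=\theta+\frac{\phi_j(\theta)}{\max(\kappa,k_j)} .$$
We put $\wt U^\theta:=(\wt U_1^\theta,\wt U_2^\theta,\dots)$.
\end{defi}

For the block of slope $0$ this is the ordinary multisum.

\begin{lem}\label{twist}
\begin{enumerate}
\item $\wt U_j^\theta$ depends only on the chamber of $\theta$. If $w\in\Sigma$ is not polar for $j$, then
$\wt U_j^+=\wt U_j^-+\sum_l\wt U_l^-\wt S_{lj}$. The $\wt S_{lj}$ are constant, and the sum is over the blocks $l$ with $k_l>k_j$ and $\phi_l(w)=\phi_j(w)$.
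\item If $|\phi_j(\theta)|<\pi/2$, then $\wt U_j^\theta$ is asymptotic to the formal solution near the direction $\theta$.
\item If $w\in\Sigma$ is not polar for $j$, then $\wt U_j^\pm$ is a combination of the columns of $\wt Y^w$ in the blocks for which $w$ is not polar.
\item $\wt U^\theta$ is a fundamental solution.
\end{enumerate}
\end{lem}

\begin{proof}
(1) When $\theta$ runs over an arc of $j$, only the $d_\kappa$ with $\kappa>k_j$ move, and they increase. By the Stokes rule, the block $j$ changes only when $\kappa=k_l$ and $\phi_l(d_\kappa)=0$, that is, when $\phi_l(\theta)=\phi_j(\theta)$. The Stokes matrices crossed at such a point $w$ add columns of the blocks $l$ in the statement, and they preserve the span of these blocks. For such an $l$, the directions defining $\wt U_l^-$ and $\wt U_j^-$ approach the same limits from the same side at the levels $\kappa>k_l$. Changing the remaining directions from one choice to the other only mixes the columns of the block $l$.

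(2) In this case $|d_\kappa-\theta|<\pi/2\kappa$ for every $\kappa$.

(3) Move each $d_\kappa$ from $w$ to its value for $\wt U_j^\pm$. At a level $\kappa\ge k_j$, we only meet pairs such that, in the direction $w$, the leading term of $\delta(Q'-Q)$ has its argument between $0$ and $\phi_j(w)$. These arguments form a convex cone containing no line. The lower levels only mix a block of slope at least $k_j$ with itself. Hence the span of the blocks $l$ with $k_l\ge k_j$ and $\phi_l(w)$ between $0$ and $\phi_j(w)$ is preserved throughout.

(4) Apply the same argument at $\theta\notin\Sigma$. The span of those blocks other than $j$ is also preserved, and they satisfy $|\phi_l(\theta)|<|\phi_j(\theta)|$. So $(\wt Y^\theta)^{-1}\wt U^\theta$ is block triangular for the order of the $|\phi_j(\theta)|$, with invertible diagonal blocks.
\end{proof}

\section{Local study of linear $q$-difference equations}\label{s2}

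\subsection{The meromorphic solutions}
Put $p:=1/q$, $\e:=\log q$ and $[s]:=\frac{q^s-1}{q-1}$.

\begin{defi}
A \emph{discretization} of $\wt\Delta$ is a family $\Delta_q=\sum_{\nu=0}^m b_\nu(z,q)\dq^\nu$ such that $v_0(b_\nu)\ge\mathcal N(\nu)$, and $b_\nu\to\wt b_\nu$ uniformly on a disc when $q\to1$.
\end{defi}

The basic example is $b_\nu=\wt b_\nu$. We fix a discretization, and $q$ is always close to $1$. After a homothety with positive ratio, we may assume that the Taylor coefficients $b_{\nu,l}$ are uniformly bounded. We write
$$\Delta_q=\sum_{l\ge0}z^lP_l(\dq),\qquad P_l(u):=\sum_\nu b_{\nu,l}u^\nu ,$$
and define $\wt P_l$ in the same way. The column $Y=(y,\dots,\dq^{m-1}y)^t$ satisfies a system whose matrix is holomorphic on a fixed punctured disc $0<|z|<r_0$ where $\wt b_m\neq0$. This system is Euler's scheme, in the variable $\log z$, for the differential system. So convergence of solutions propagates outwards along rays in that disc.

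The determinant of the system vanishes at points where $(q-1)az^{-k}$ is close to $-1$. These singularities tend to $0$ along the polar directions.

The slopes of $\Delta_q$ are those of $\wt\Delta$. For a slope $k>0$, the characteristic equation is $\sum b_{\nu,l}(q-1)^{-\nu}q^{-k\nu(\nu-1)/2}X^\nu=0$, summed over the edge. Its non zero roots are the numbers $(q-1)(a+o(1))$. For the slope $0$ the roots are the $1+(q-1)u$ with $P_0(u)=0$. So the characteristic roots fall into the same blocks, and roots in different blocks of one slope are never congruent modulo $q^\Z$.

We call a block matrix \emph{triangular} if its block $(i,j)$ vanishes unless $i=j$ or $k_i>k_j$. It is \emph{unipotent} if moreover its diagonal blocks are the identity. The following is proved in \cite[\S2.2, \S3.3, Theorem 6.1.2]{RSZ}; see also \cite{S04}.

\begin{theo}\label{rsz}
A gauge transformation $F\in\GL_m(\C(\{z\}))$ puts the system in triangular form, with diagonal blocks $z^{-k_j}B_j$. Each $B_j$ is constant, and its eigenvalues are congruent modulo $q^\Z$ to the characteristic roots of the block $j$.

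Suppose that $\lambda^{-k_i}\mathrm{Sp}(B_i)$ and $q^\Z\lambda^{-k_j}\mathrm{Sp}(B_j)$ are disjoint whenever $k_i\ne k_j$. Then there is a unique unipotent gauge transformation $\hat H^{[\lambda]}$ from the diagonal system to the triangular one, meromorphic on a punctured disc, whose block $(i,j)$ has poles only on $-\lambda q^\Z$, of order at most $k_i-k_j$. Away from these poles, it is asymptotic to the formal gauge transformation.
\end{theo}

The condition on $\lambda$ holds for $q$ close to $1$ if $d:=\arg\lambda\notin\Sigma$. For an arc $I$ of the block $j$, put
$$G_k:=\exp\Big(-\frac k{2\e}\log z\,(\log z-\e)\Big),\qquad \Lambda_I:=G_{k_j}\,z^{\log(B_j)/\e},$$
where the eigenvalues of $\log B_j$ have imaginary parts tending to $k_j\theta_I$. Then $\sq\Lambda_I=z^{-k_j}B_j\Lambda_I$. Let $\Lambda^d$ be the block diagonal matrix of the $\Lambda_I$ with $d\in I$, and
$$H^{[\lambda]}:=F\hat H^{[\lambda]},\qquad U^{[\lambda]}:=H^{[\lambda]}\Lambda^d .$$
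We write $U_I^{[\lambda]}$ for the block column $H_j^{[\lambda]}\Lambda_I$. The leading exponent of a formal solution is characteristic. Hence the first row of $U_I^{[\lambda]}$ is asymptotic to sums of elements of
\begin{equation}\label{frob}
G_{k_j}z^{\beta}\,\C[[z]][\log z],\quad q^\beta\text{ a characteristic root of the block }j,\quad \e\Im\beta\to k_j\theta_I .
\end{equation}

The $\sq$-invariant holomorphic functions on $\wt\C$ are the Laurent series in
$$x:=e^{-2\pi\ii\log(z)/\e},\qquad |x|=e^{2\pi\arg(z)/\e}.$$
If $I^+$ is the arc following $I$, then $\Lambda_{I^+}=x^{-1}\Lambda_I$.

\subsection{The adjoint equation}
Put $\dq^*:=\frac{\sq^{-1}-\Id}{q-1}$, so that $\dq^*z^{-s}=[s]z^{-s}$, and
$$\Delta_q^*:=\sum_lP_l(\dq^*)\circ z^l .$$
We have $\psi\,\dq y-y\,\dq^*\psi=\dq(y\,\sq^{-1}\psi)$. To a solution $\psi$ of $\Delta_q^*$ we attach the row with entries
$$\sum_{\nu>n}\sq^{-1}(\dq^*)^{\nu-1-n}(b_\nu\psi),\qquad 0\le n<m,$$
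and we denote it again by $\psi$. For every solution $Y$, the product $\psi Y$ is then $\sq$-invariant. The same formulas with $q=1$ define $\wt\Delta^*$ and a perfect pairing between the solutions of $\wt\Delta^*$ and those of $\wt\Delta$.

\section{Confluence of convergent power series}\label{s3}

Let $\mathcal Z$ be the set of $s$ such that $\wt P_0(s-n)=0$ for some $n\in\N$. Fix $A>0$, and a set $\mathcal S\subset\{\Re s\le A,\ |\Im s|\le A\}$ at positive distance from $\mathcal Z$. For $s\in\mathcal S$, the equations
$$\wt\Delta^*\hat h_s=z^{-s},\qquad \Delta_q^*h_s=z^{-s}$$
have unique solutions in $z^{-s}\C[[z]]$. For fixed $q$, the numbers $[s-n]$ and $1/P_0([s-n])$ are bounded. So $h_s$ converges near $0$, and $h_s=O(|z|^{-\Re s})$ uniformly in $s$.

The series $\hat h_s$ diverges in general. It is multisummable in every direction $\theta\notin\mathcal P$, with sum $\wt h_s^\theta$. Apply the Stokes rule to $(\delta+s)\wt\Delta^*$. It shows that the jump of $\wt h_s^\theta$ at $w$ is a combination of the rows of $(\wt Y^w)^{-1}$ in the blocks for which $w$ is polar. By Lemma \ref{twist}(3),
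\begin{equation}\label{jump}
(\wt h_s^+-\wt h_s^-)\,\wt U_j^\pm=0\qquad\text{if $w$ is not polar for }j .
\end{equation}

\begin{theo}\label{series}
Let $J\subset\R\setminus\mathcal P$ be a compact interval. There are $\rho,C>0$ such that, for $q$ close to $1$ and $s\in\mathcal S$, the function $h_s$ continues analytically to $\{\arg z\in J,\ |z|<\rho\}$ and satisfies $|h_s|\le C\,2^{\Re s}|z|^{-A}$ there. Moreover $h_s\to\wt h_s^\theta$, with $\theta\in J$, locally uniformly in the interior of this sector.
\end{theo}

\begin{proof}
If $r=0$, the recurrence for the coefficients gives a majorant independent of $q$. Assume $r\geq1$.

\emph{Reduction.} Write $-s=\alpha+n_0$, with $n_0\in\N$, $\alpha$ bounded and $\Re\alpha\ge-A$. Conjugation by $z^\alpha$ replaces $\dq^*$ by $q^{-\alpha}\dq^*+[-\alpha]$. Uniformly in $\alpha$, this preserves the valuation conditions and the limits of the coefficients on the edges of positive slope.

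Fix an integer $R$, to be chosen large, and subtract the terms of degree less than $R$. We are left with an equation $\Delta_q^*h=f$, where $h=\sum_{n\ge R}h_nz^n$ and $f=\sum_{n\ge R}f_nz^n$. Either $f=z^{n_0}$, or the $f_n$ are bounded and converge with $q$. It suffices to prove the convergence and the bound $|h|\le C\Phi$, where $\Phi:=\sum|f_n|2^{-n}$.

\emph{Multipliers.} For a sequence $M(n)=\sum_{t\ge0}M_tp^{nt}$, put $M^\sharp(n):=\sum|M_t|p^{nt}$ and $\|M\|:=M^\sharp(R)$. This is an algebra norm. Multiplying the Taylor coefficients of $g$ by $M(n)$ gives
$$(Mg)(\zeta)=\sum_tM_t\,g(p^t\zeta).$$
Suppose that $|g(\zeta)|\le B(|\zeta|)$ on a sector, where $B$ has non negative coefficients and valuation at least $R$. Then $|Mg|\le M^\sharp B$ on the same sector.

Let $\langle n\rangle:=-[-n]=\frac{1-p^n}{q-1}$. For $\beta\ge0$ and $1\le t\le l$, the sequences $\langle n+l\rangle^{-\beta}$ and $(\langle n+l\rangle/\langle n+t\rangle)^\beta$ have non negative coefficients. The quotient $\langle n+l\rangle/\langle n+t\rangle$ is at most $(n+l)/(n+t)$.

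For $\kappa\ge1$, put
$$\gamma_\kappa(n):=\Gamma_{p^\kappa}(1+n/\kappa)=(1-p^\kappa)^{-n/\kappa}\frac{(p^\kappa;p^\kappa)_\infty}{(p^{\kappa+n};p^\kappa)_\infty}.$$
By Euler's identity, these are the moments of a probability measure $\pi_\kappa$ on $]0,(1-p^\kappa)^{-1/\kappa}]$. They tend to $\Gamma(1+n/\kappa)$, so $\pi_\kappa$ converges weakly to $e^{-t^\kappa}d(t^\kappa)$. Taking logarithms of the products gives
\begin{equation}\label{ratio}
\langle n\rangle^{1/\kappa}\frac{\gamma_\kappa(n-1)}{\gamma_\kappa(n)}
=\Big(\frac{1-p^\kappa}{q-1}\Big)^{1/\kappa}\exp\sum_{t\ge1}\frac{p^{nt}}t\Big(\frac{q^t-1}{q^{\kappa t}-1}-\frac1\kappa\Big).
\end{equation}
The last bracket is $O(t\e)$, so the sum has norm $O(1/R)$.

\emph{The Borel transforms.} In this proof, put $1/\kappa_e:=1/\mu_e-1/\mu_{e+1}$, with $\mu_{r+1}=\infty$. Let $\Pi_e:=\gamma_{\kappa_e}\cdots\gamma_{\kappa_r}$ and $g_e:=\sum h_n\zeta^n/\Pi_e(n)$. Thus $g_{r+1}=h$, and
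\begin{equation}\label{laplace}
g_{e+1}(\zeta)=\int g_e(t\zeta)\,d\pi_{\kappa_e}(t).
\end{equation}
Fix $e$, and write $k=\mu_e$ and $\kappa=\kappa_e$. Divide the coefficient of $z^n$ in the equation by $\langle n\rangle^\omega \Pi_e(n)$. We get $\sum_l\zeta^lA_lg_e=f^{(e)}$, where
$$A_l(n)=\sum_\nu(-1)^\nu b_{\nu,l}\langle n+l\rangle^{-\beta_{\nu,l}}\cdot\frac{\langle n+l\rangle^{l/k}\,\Pi_e(n)}{\Pi_e(n+l)} .$$
By \eqref{ratio}, the last fraction has norm at most $C^l$, with $C$ independent of $R$. For fixed $l$, it is arbitrarily close in norm to $c^l$, for a constant $c>0$, when $R$ is large and $q$ is close to $1$. This has two consequences.
\begin{itemize}
\item For $l\le l_e$, the norm $\|A_l-\chi_l\|$ is arbitrarily small, where $\chi(\zeta)=\sum\chi_l\zeta^l$ is the sum of the $(-1)^\nu\wt b_{\nu,l}(c\zeta)^l$ over the edge. The arguments of the non zero roots of $\chi$ are polar.
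\item For $l>l_e$ we have $\beta_{\nu,l}\ge(l-l_e)/\kappa$, hence $A_l^\sharp(n)\le C^l\langle n+l\rangle^{-(l-l_e)/\kappa}$.
\end{itemize}

\emph{Majorants.} We prove by induction on $e$ that $|g_{e+1}(\zeta)|\le C\Phi|\zeta|^R$ for $\arg\zeta\in J$ and $|\zeta|<\rho_e$, with $\rho_e\le1/2$ independent of $R$.

For $e>1$, consider the $\zeta$ with $\arg\zeta\in J$ and $|\zeta|\ge\rho_{e-1}/2$. For $e=1$ we have $\chi(0)\ne0$, and we consider the whole sector together with a small disc. On this set, $|\zeta|^l\le C_e|\chi(\zeta)|$ for all $l\le l_e$. Introduce the following operator and norm on majorant series $B(t)=\sum_{n\geq R}B_nt^n$:
$$\mathcal K:=C_e\sum_{l\le l_e}(A_l-\chi_l)^\sharp+C_e\sum_{l>l_e}t^{l-l_e}A_l^\sharp,\qquad
\|B\|_\rho:=\sum B_n\gamma_\kappa(n)\rho^n .$$
By \eqref{ratio}, the operator $t^{l-l_e}A_l^\sharp$ has norm at most $C(C\rho)^{l-l_e}$. Choose $\rho=\rho_e$ so that the second sum has norm at most $1/4$. Once all the $\rho_e$ are chosen, take $R$ large and $q$ close to $1$, so that the first sum also has norm at most $1/4$.

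Let $B^0$ be $C_e$ times the coefficientwise majorant of $f^{(e)}$, plus $C\Phi t^R$. For $e>1$, the latter term bounds $g_e$ on $|\zeta|\le\rho_{e-1}/2$. Then $B:=(1-\mathcal K)^{-1}B^0$ satisfies $\|B\|_\rho\le C\Phi$, and it converges for $t<\rho(1-p^\kappa)^{-1/\kappa}$.

In this range $\mathcal KB<B$. So the coefficient of $g_e(\zeta)$ in the functional equation does not vanish, and the equation continues $g_e$ analytically from smaller values of $|\zeta|$. Let $\sigma$ be the supremum of $|g_e|/B$ on a smaller closed truncated sector. The equation gives
$$|g_e|\le B^0+\sigma\mathcal KB=\sigma B-(\sigma-1)B^0 .$$
As $B^0/B$ is bounded below there, we get $\sigma\le1$. Now \eqref{laplace} gives $|g_{e+1}(\zeta)|\le\|B\|_\rho|\zeta/\rho|^R$, which completes the induction.

\emph{The limit.} We have $B(t)\le C\sum t^n/(\gamma_\kappa(n)\rho^n)$. This bound is locally uniform as $q\to1$, and its limit has exponential growth of order $\kappa$. The Taylor coefficients of $g_1$ converge, so $g_1$ converges on the disc and on the sector, by Vitali's theorem.

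Suppose that $g_e$ converges on the sector. The integrals $\int tB(t|\zeta|)\,d\pi_\kappa(t)$ are bounded for $|\zeta|\le\rho/2$, so we may pass to the limit in \eqref{laplace}. Thus $g_{e+1}$ converges near $0$ to the Laplace transform of order $\kappa_e$ of $\lim g_e$. If $e<r$, it converges on the whole sector, again by Vitali's theorem. Therefore $h$ converges to the sum of $\hat h$ by iterated Laplace integrals. This sum is the multisum, by \cite{Ba}.
\end{proof}

\section{Integral representation of solutions of the adjoint equation}\label{s4}

Conjugating the equations by $z^{\ii t}$, for a suitable real $t$, we may assume that $\mathcal Z\cap\R=\varnothing$. This multiplies all solutions by a common factor and does not affect our statements.

\begin{propo}\label{adjoint}
Every sequence $q\to1$ has a subsequence along which the following holds. For each block $j$ and each arc $I$ of $j$, there are $m_j$ solutions of $\Delta_q^*$, holomorphic for small $|z|$ on $\wt\C$, whose rows form a matrix $\psi_I$ with these properties.
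\begin{enumerate}
\item On every closed sector without polar directions, of small enough radius, $\psi_I$ continues analytically and converges. Denote by $\wt\psi_I^c$ its limit on the chamber $c$. If $w\in\Sigma$ is not polar for a block $i$, then $(\wt\psi_I^+-\wt\psi_I^-)\wt U_i^\pm=0$.
\item $\psi_IU_I^{[\lambda]}$ is constant, and $\psi_IU_J^{[\lambda]}=0$ if $J$ is an arc of a block $i\ne j$ with $k_i\ge k_j$.
\item Let $k_i\ge k_j$. Then $\wt\psi_I^c\wt U_i^c$ is $\Id$ if $i=j$ and $c\subset I$, and it is $0$ otherwise.
\item $\psi_{I+2\pi}(ze^{2\pi\ii})=M_I^{-1}\psi_I(z)$, where $M_I$ is constant and has an invertible limit.
\end{enumerate}
\end{propo}

The proof occupies the rest of the section.

\begin{center}\textbf{Step 1: Construction of the solutions.}\end{center}

For the slope $0$, take the integrals $\oint(s-s_0)^nh_s\,ds$ over a small circle around a root $s_0$ of $\wt P_0$, with $n$ less than the multiplicity of $s_0$. They solve $\Delta_q^*$. By Theorem \ref{series} they converge to the multisums of the Frobenius basis of formal solutions without exponential part.

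Now let $k=k_j=\mu_e>0$. Let
$$\Gamma_q(s):=(q-1)^{1-s}q^{s(s-1)/2}\frac{(p;p)_\infty}{(p^s;p)_\infty}.$$
We have $\Gamma_q(s+1)=[s]\Gamma_q(s)$ and $\Gamma_q\to\Gamma$, and $\Gamma_q/\Gamma$ is uniformly bounded below on $s\ge1$. Fix a large $R$. We look for a function $y=u\,\Gamma_q^{-1/k}$ on $[R,\infty[$ such that $\sum_lP_l([s])y(s+l)=0$. With $\tau u(s):=u(s+1)$, this reads
\begin{equation}\label{rec}
\sum_lA_l\tau^lu=0,\qquad A_l(s):=\sum_\nu b_{\nu,l}[s]^{-\beta_{\nu,l}}\prod_{n=0}^{l-1}\Big(\frac{[s]}{[s+n]}\Big)^{1/k}.
\end{equation}
Let $\chi(\xi)=\sum\chi_l\xi^l$ now be the sum of the $\wt b_{\nu,l}\xi^l$ over the edge, and write $\chi=\xi^{l_{e-1}}\chi^0$. The roots of $\chi^0$ are the $k$-th roots of the numbers $a$. Exactly $m_j$ of them, counted with multiplicity, have argument $\theta_I$.

Use the norm $\|\cdot\|$ of \S\ref{s3} on series in $p^s$. We have $\|[s]^{-\beta}\|\le R^{-\beta}$, and $\log(q^n[s]/[s+n])$ has norm at most $n/R$. For $l>km$, keep the factors with $n<km$ in \eqref{rec} and distribute the remaining powers of $[s]$ to $[s]^{-\beta_{\nu,l}}$. This gives $\|A_l\|\le CR^{-(l-km)/k}$. Fix $\rho_1$ larger than the moduli of the roots of $\chi$. Then, for any $\eta'>0$,
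\begin{equation}\label{small}
\sum_l\rho_1^l\|A_l-\chi_l\|\le\eta'\qquad\text{for $R$ large and $q$ close to }1 .
\end{equation}

Let $\eta>0$ be small in terms of the numbers $a$. We choose $\eta$ first, then $\eta'$, then $R$. Put $\mathcal C:=\{\xi\in\wt\C\mid|\xi|\le\rho_1,\ |\arg\xi-\theta_I|\le\eta\}$. Let $\mathcal X$ be the Banach space of functions, modulo null sets, of the form
\begin{equation}\label{X}
u(s)=\int_{\mathcal C}\xi^{s-R}d\mathfrak m(\xi)+v(s),\qquad s\ge R,
\end{equation}
where $\mathfrak m$ is a complex measure and $v$ is measurable. The norm is the infimum of $\|\mathfrak m\|+\sup\eta^{R-s}|v(s)|$ over such representations. The shift $\tau$ has norm at most $\rho_1$. Multiplication by a series $M$ in $p^s$ has norm at most $\|M\|$, because it moves mass radially inwards.

The operator $\chi(\tau)$ is onto, with a bound independent of $R$. Indeed, move the mass in $|\xi|\le\eta$ into $v$. Move the mass near the roots of $\chi$ to small circles around them, by Cauchy's formula. We can then divide $\mathfrak m$ by $\chi$. On the remainders, $\tau$ has norm at most $\eta$, so $\chi^0(\tau)$ is inverted by its power series. Finally, we invert $\tau^{l_{e-1}}$ by shifting to the right and extending by zero.

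Let $u_0$ be a combination of the $m_j$ functions $(s-R)^n\xi^{s-R}$ attached to the roots of argument $\theta_I$. Then $\chi(\tau)u_0=0$. By \eqref{small} and successive approximations, \eqref{rec} has a solution $u\in\mathcal X$ with
\begin{equation}\label{close}
\|u-u_0\|\le C\eta'\|u_0\| .
\end{equation}
We do this for a basis of the $u_0$. Extend $y$ by zero to $s<R$, and put $f(s):=\sum_lP_l([s])y(s+l)$. Then $f(s)=0$ for $s\ge R$, and $|f(s)|\le C(1+|s|)^m$. Therefore
$$\psi:=\psi'-\int_{-\infty}^Rf(s)h_s\,ds,\qquad\text{where}\qquad \psi':=\int_R^\infty y(s)z^{-s}ds,$$
is a solution of $\Delta_q^*$. These are the rows of $\psi_I$.

Extract a subsequence along which the measures and the remainders in \eqref{X} converge weakly. The limit $\wt u$ lies in $\mathcal X$, and it satisfies \eqref{close} and the limit of \eqref{rec}. Theorem \ref{series}, dominated convergence and \eqref{jump} now give (1). They also show that the second term of $\psi$ and its limit are $O(|z|^{-R})$.

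We carry out this construction for the finitely many arcs with centre in $[0,2\pi[$, and obtain the others by rotation.

\begin{center}\textbf{Step 2: Proof of (2).}\end{center}

Here $q$ is fixed, and $z\to0$ along a ray avoiding the poles of $H^{[\lambda]}$. Let $k>0$. Multiplying $u$ by $(p^s;p)_\infty^{1/k}$ keeps it in $\mathcal X$, and what remains of $\Gamma_q^{-1/k}$ is a Gaussian in $s$. Extending the integral over $s$ to $\R$ costs $O(|z|^{-R})$. The Gaussian integral then gives
$$G_k\psi=\int z^{\beta(\xi)}d\mathfrak m'(\xi)+O\big(|z|^{\beta(\eta)}\big),\qquad \beta(\xi):=\frac{k-1}2-\frac1\e\log\big((q-1)\xi^k\big),$$
where $\mathfrak m'$ is a measure on $\mathcal C\cap\{|\xi|\ge\eta\}$.

Let $g$ be the product of $\psi$ with a column of $U_J^{[\lambda]}$, where $J$ is an arc of the block $i$. If $k_i>k$, then $g\to0$. Since $g$ is $\sq$-invariant, $g=0$.

Suppose $k_i=k$. Passing from functions to rows and columns costs at most a factor $|z|^{-2km}$. By \eqref{frob}, the remainder contributes to $g$ a positive power of $|z|$, because $\eta^k<\frac12\min|a|$ and $\e$ is small. So, up to a positive power of $|z|$, the function $g$ is a finite sum of integrals of $z^{\beta}\log^nz$ against measures in $\beta$ with compact support in the strip
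$$|\e\Im\beta-k(\theta_J-\theta_I)|\le2k\eta .$$
Hence the Mellin transform of $g$ along the ray has no pole on the imaginary axis outside this strip. But $g=\sum g_nx^n$ on the ray, and the transform has a pole at $-2\pi\ii n/\e$ whenever $g_n\neq0$. If $i\ne j$, then $k(\theta_J-\theta_I)\notin2\pi\Z$, so $g=0$ for $\eta$ small. If $J=I$, only $g_0$ can be non zero.

For $k=0$, the entries of $\psi_I$ are convergent series in $z^{-s}\log^nz$ with $\Im s$ bounded, and the same argument applies.

\begin{center}\textbf{Step 3: Proof of (3) and (4).}\end{center}

Let $k>0$, and split $\wt\psi':=\lim\psi'$ according to \eqref{X}. For $\theta=\arg z$ with $|\theta-\theta_I|\ge\pi/2k+2\eta$, rotate the path of integration of the first part to a vertical half line. Stirling's formula gives
\begin{equation}\label{growth}
|\text{first part}|\le\frac{C|z|^{-R}}{|\theta-\theta_I|-\pi/2k-\eta},\qquad
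|\text{second part}|\le C|z|^{-C}\exp\big(\eta^k|z|^{-k}/k\big).
\end{equation}
The second bound holds for all $\theta$. By Plancherel's formula, it also holds for the $L^2$ norm in $\theta\in\R$. In every direction, $\wt\psi'$ has exponential order at most $k$.

We first prove the vanishing in (3), by descending induction on $k_i$. Let $J$ be an arc of $i$. By (1), Lemma \ref{twist}(1) and the induction hypothesis, $\wt\psi_I^c\wt U_i^c$ is the same for all $c\subset J$. Suppose $J\ne I$. If $k_i>k$, evaluate the product near the centre of $J$; it vanishes by Lemma \ref{twist}(2). This includes the case $k=0$.

If $k_i=k$, the arcs $I$ and $J$ have different centres. For $\eta$ small, there is then a direction $\theta\in J\setminus\Sigma$ with
$$|\theta-\theta_I|>\pi/2k+2\eta\qquad\text{and}\qquad \min|a|\cdot\cos\phi_i(\theta)>\eta^k .$$
In this direction $\wt U_i^\theta$ decays faster than $\wt\psi_I$ grows, by \eqref{growth}. So the product vanishes again.

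Next we prove that $\wt\psi_I^c\wt U_j^c$ is invertible for $c\subset I$, by ascending induction on $k$. For $k=0$ it is the pairing of the formal solutions, which is perfect. Let $k>0$, and suppose that a combination $\wt\psi$ of the rows, with $\|u_0\|=1$, annihilates $\wt U_j^c$.

Then, in every chamber, $\wt\psi$ annihilates all the blocks of slope at least $k$. By Lemma \ref{twist}(4) and the induction hypothesis, it is a combination of the solutions built for smaller slopes. So $\wt\psi'$ has order less than $k$ in every chamber. By the Phragm\'en--Lindel\"of principle, the same holds on every bounded interval of directions. Together with \eqref{growth} and Plancherel's formula, this gives, for small $t$,
$$\int_R^\infty|\wt u(s)|^2\,\Gamma(s)^{-2/k}t^{-2s}ds\le Ct^{-C}\exp\big(2\eta^kt^{-k}/k\big).$$
Taking $t=\eta n^{-1/k}$, we get $\int_n^{n+1}|\wt u|^2\le Cn^C\eta^{2n}$. So $|\wt u|_*:=\int_R^\infty|\wt u(s)|(2\eta)^{R-s}ds$ is finite.

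For this norm, $\tau$ has norm at most $2\eta$, and $\chi^0(\tau)$ is invertible. Write $l=l_{e-1}$. By \eqref{rec} and \eqref{small}, $|\tau^l\wt u|_*\le C\eta'|\wt u|_*$. By \eqref{close}, $|\wt u|_*\le C+C|\tau^l\wt u|_*$. These constants do not depend on $R$ or $\eta'$. Thus $|\tau^l\wt u|_*\le C\eta'$ for $\eta'$ small. This contradicts \eqref{close}, because $\int_{R+l}^{R+l+1}|u_0|$ is bounded below.

Multiplying each $\psi_I$ by a matrix independent of $q$, we obtain (3). Property (4) holds by construction for the positive slopes. For the slope $0$, property (2) shows that $\psi_I$ is a constant matrix times the last block row of $(U^{[\lambda]})^{-1}$. That constant is invertible, since the limit of $\psi_I$ has independent rows. So the monodromy of $\psi_I$ is constant, and it converges by (1). \qed

\section{Confluence of the meromorphic solutions}\label{s5}

\subsection{The main result}\label{s51}

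\begin{theo}\label{main}
Let $\Delta_q$ be a discretization of $\wt\Delta$. For each block $j$ and each arc $I$ of $j$, there are constant matrices $K_I(q)\in\GL_{m_j}(\C)$ with the following property. Let $d=\arg\lambda\notin\Sigma$, and let $K^d$ be the block diagonal matrix of the $K_I$ with $d\in I$. Then
$$\lim_{q\to1}U^{[\lambda]}(z,q)K^d(q)=\wt U^d(z),$$
uniformly on the compact subsets of $\{0<|z|<r_0,\ |\arg z-d|<\operatorname{dist}(d,\mathcal P)\}$.
\end{theo}

In particular, if $\mathbf e_j$ is the projector on the block $j$, then $H^{[\lambda]}\mathbf e_j(H^{[\lambda]})^{-1}$ converges to $\wt U^d\mathbf e_j(\wt U^d)^{-1}$. This form of the result involves neither $K^d$ nor the choice of $\Lambda^d$.

It suffices to prove the theorem along a subsequence of any given sequence $q\to1$. Indeed, we may then fix $K_I(q)$ for all $q$ by requiring that $m_j$ independent rows of $U_I^{[\lambda]}K_I$ agree with those of $\wt U_j^d$, for one $\lambda$ and at one point. So we work along a subsequence given by Proposition \ref{adjoint}.

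For a matrix Laurent series $g=\sum g_nx^n$ depending on $q$, put
$$\|g\|_\theta:=\sum\|g_n\|e^{2\pi n\theta/\e}.$$
We say that $g$ is \emph{tame} at $\theta$ if $\limsup\e\log\|g\|_\theta\le0$, and \emph{negligible} at $\theta$ if this upper limit is negative. If $g$ is tame at both ends of an interval, then it is tame inside, and $g-g_0$ is negligible inside. If $g$ is uniformly bounded on an open sector, then $\|g\|_\theta$ is bounded for each $\theta$ in that sector, by Cauchy's inequalities.

\begin{center}\textbf{Step 1: Fundamental solutions adapted to the slopes.}\end{center}

For a chamber $c$, let $\Psi^c$ be the matrix whose block rows are the $\psi_I$ with $I\supset c$. By Proposition \ref{adjoint}(3), it converges on $c$ to an invertible matrix. By Proposition \ref{adjoint}(2), the constants $K_I:=(\psi_IU_I^{[\lambda]})^{-1}$ therefore exist. Put
$$V^c:=(\Psi^c)^{-1},\qquad E^c:=\Lambda^cK^c .$$
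Then $\Psi^cF$ is triangular with diagonal $(E^c)^{-1}$. So $V^c$ is a holomorphic fundamental solution on $\wt\C$ near $0$, and $F^{-1}V^c(E^c)^{-1}$ is unipotent. By Proposition \ref{adjoint}(4),
\begin{equation}\label{period}
V^{c+2\pi}(ze^{2\pi\ii})=V^c(z)M,\qquad E^{c+2\pi}(ze^{2\pi\ii})=E^c(z)M,
\end{equation}
where $M$ is constant, block diagonal, and has an invertible limit.

If there is only one slope, then $U^{[\lambda]}K^d=V^c\to\wt U^d$, and the proof is complete. We assume from now on that there are several.

For $w\in\Sigma$, put $D_w:=(E^-)^{-1}E^+$. Its block $j$ is a constant matrix times $x^{-1}$ if $w$ is polar for $j$, and it is $\Id$ otherwise. The triangular matrix $\Psi^-V^+$ has diagonal $D_w$. It is bounded inside the right chamber, and its inverse $\Psi^+V^-$ is bounded inside the left chamber. Hence $D_w$ and $D_w^{-1}$ are tame at $w$.

Inverting the triangular matrix $\Psi^+V^-$, we find $\|\Psi^-V^+\|_{w-t}=O(e^{Ct/\e})$ for every small $t>0$, with $C$ independent of $t$. So $\Psi^-V^+$ is tame at $w$.

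\begin{center}\textbf{Step 2: Reduction to constant jumps.}\end{center}

The \emph{transport} of a matrix $X(x)$ from a chamber $c$ to a chamber $c'$ is $(E^{c'})^{-1}E^cX(E^c)^{-1}E^{c'}$. Consider a monomial in $x$ placed in the block $(i,j)$, of \emph{height} $\ell:=k_i-k_j>0$. Its transport to the chamber of $\theta$ is a monomial of some degree $n(\theta)$. This degree increases by $1$ at the polar directions of $i$, and decreases by $1$ at those of $j$. By Step 1, the norms of the transports, each taken in its own chamber, satisfy
\begin{equation}\label{transport}
\|X\|_\theta\le e^{o(1/\e)}\,\|X\|_{\theta'}\exp\Big(\frac{2\pi}\e\int_{\theta'}^\theta n\Big).
\end{equation}
This is uniform in the monomial, for $\theta$ and $\theta'$ in a bounded interval. The function
$$\varsigma(\theta):=2\pi n(\theta)-\phi_i(\theta)+\phi_j(\theta)$$
is affine with slope $\ell$. We call its zero $w$ the \emph{wall} of the monomial.

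\begin{lem}\label{wall}
We have $\phi_i(w)=\phi_j(w)$. The degree $n$ is zero near $w$, non negative on its right and non positive on its left. If $|\theta-w|\le\pi$, then $|\int_w^\theta n|\le\ell|\theta-w|/2$.
\end{lem}

\begin{proof}
The first assertions follow from $|\phi_i-\phi_j|<2\pi$, which also gives $|n(w\pm t)|\le\lceil\ell t/2\pi\rceil$. This bound is non decreasing in $t$. Its mean on $[0,\pi]$ is $1$ for $\ell=2$, is $4/3$ for $\ell=3$, and is at most $\ell/4+1$ in general. This settles the case $\ell\ge2$.

Let $\ell=1$ and $k=k_j$. By symmetry we move to the right. If $k=0$, then $n(w+t)=0$ for $t<\pi$. Otherwise, on $[0,\pi]$, we have $n(w+t)=1$ on the intervals $[t_\nu/(k+1),t_\nu/k]$ and $n=0$ elsewhere, where $t_\nu=t_0+2\pi\nu$ and $0<t_0\le2\pi$. An interval that starts before $\pi$ has length $t_\nu/k(k+1)\le\pi/k$. The gap before it has length $t_0/(k+1)$ if $\nu=0$, and at least $\pi/k$ if $\nu\ge1$. So each interval is preceded by a gap at least as long.
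\end{proof}

Fix $d\notin\Sigma$, and a long compact interval $\mathcal I$ around $d$ that is a union of closed chambers.

\begin{lem}\label{normal}
For the chambers $c\subset\mathcal I$, there are unipotent matrices $A^c(x)$, tame on the closure of $c$, such that the $W^c:=V^cA^c$ satisfy
$$W^+=W^-S_wD_w$$
at every $w\in\Sigma$ interior to $\mathcal I$. Here $S_w$ is constant, tame and unipotent, and its block $(i,j)$ vanishes unless $\phi_i(w)=\phi_j(w)$.
\end{lem}

\begin{proof}
Start with $A^c=\Id$. By Step 1, the unipotent matrix $g_w:=(W^-)^{-1}W^+D_w^{-1}$ is tame at $w$. Suppose that its blocks of height less than $\ell$ have the required form. Replace $W^c$ by $W^c(\Id+X^c)$, with $X^c$ of height $\ell$. This leaves the smaller heights unchanged, and it adds $-X^-+D_wX^+D_w^{-1}$ to $g_w$ in height $\ell$.

Take a monomial of height $\ell$ in $g_w$, regarded in the left chamber, and let $w'$ be its wall. In each chamber between $w$ and $w'$, add its transport to $X^c$, with the sign $+$ if $w'<w$ and the sign $-$ if $w'>w$. This removes the monomial from $g_w$ and adds a constant to $g_{w'}$. If $w'$ is not interior to $\mathcal I$, the monomial simply disappears.

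By \eqref{transport} and Lemma \ref{wall}, moving a monomial towards its wall increases its norm by at most a tame factor. Summing over all the monomials, we get Laurent series $X^c$ that are tame on the closure of $c$. The lemma follows by induction on $\ell$.
\end{proof}

\begin{center}\textbf{Step 3: Convergence of $W^c$.}\end{center}

For an arc $I$ of a block $i$, let $\beta^c_{I,j}$ be the constant term of the Laurent series $\psi_IW_j^c$, and put $\wt\beta^c_{I,j}:=\wt\psi_I^c\wt U_j^c$. If $c\subset I$, then $\beta^c_{I,j}$ is the constant term of $A^c_{ij}$. We prove that
\begin{equation}\label{beta}
\beta^c_{I,j}\longrightarrow\wt\beta^c_{I,j},
\end{equation}
by induction on $\ell=k_i-k_j$. Each step of the induction shortens $\mathcal I$ by a bounded amount, which is harmless. For $\ell\le0$, both sides equal the same matrix, $\Id$ or $0$.

Suppose first that $c\not\subset I$. Write $\psi_IW_j^c=\sum_l(\psi_IV_l^c)A^c_{lj}$. Inside $c$, each factor is its constant term plus a negligible series. The factors $\psi_IV_l^c$ converge. Those with $k_l\ge k_i$ vanish, except for $l=i$, where we find a monomial of non zero degree. So, up to a negligible term, $\beta^c_{I,j}$ involves only the blocks $A^c_{lj}$ with $k_l<k_i$. Their constant terms converge by the induction hypothesis. The same expansion holds for $\wt\beta^c_{I,j}$, so \eqref{beta} follows.

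Next, let $w\in\Sigma$ be a point that is not polar for $j$, with $\phi_i(w)\ne\phi_j(w)$. We show that \eqref{beta} propagates across $w$. For every arc $J$, Lemma \ref{normal} gives
\begin{equation}\label{cross}
\beta^+_{J,j}=\beta^-_{J,j}+\sum_l\beta^-_{J,l}(S_w)_{lj},\qquad\text{summed over }k_l>k_j,\ \phi_l(w)=\phi_j(w).
\end{equation}
The $\wt\beta$ satisfy the same relation with $\wt S_{lj}$, by Lemma \ref{twist}(1) and Proposition \ref{adjoint}(1).

Take for $J$ the arc of $l$ containing $w$. Then \eqref{cross} expresses $(S_w)_{lj}$ through the blocks of $S_w$ of smaller height and the $\beta$ of height at most $k_l-k_j$. Hence $(S_w)_{lj}\to\wt S_{lj}$ whenever $k_l<k_i$. Now take $J=I$. The terms with $k_l\ge k_i$ vanish, because $l\ne i$. So $\beta^+_{I,j}-\beta^-_{I,j}$ converges to $\wt\beta^+_{I,j}-\wt\beta^-_{I,j}$, as claimed.

Finally, let $c\subset I$. If $\phi_i>\phi_j$ on $c$, move to the left. Then $\phi_i$ increases faster than $\phi_j$, so we leave $I$ without meeting a polar direction of $j$ or a point where $\phi_i=\phi_j$. If $\phi_i<\phi_j$, move to the right. In both cases we reach a chamber outside $I$, where \eqref{beta} is known. This proves \eqref{beta}.

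Consequently $A^c$ converges inside $c$, and $W^c\to\wt U^c$ there. Moreover $S_w$ converges when $w\notin\mathcal P$. So $A^c$ is bounded inside every chamber of the component of $\R\setminus\mathcal P$ that contains $c$. By the maximum principle, $W^c\to\wt U^c$ on that whole component.

\begin{center}\textbf{Step 4: Comparison with the solution of \cite{RSZ}.}\end{center}

Let $c$ be the chamber of $d$. Write $E=E^c$, $\varphi_j=\phi_j(d)$, $z'=ze^{2\pi\ii}$, and $\mathcal H^{c'}:=W^{c'}(E^{c'})^{-1}$ for any chamber $c'$. We have $x(z')=\mathfrak qx(z)$, with $\mathfrak q:=e^{4\pi^2/\e}$. Let $x_*:=x(\lambda e^{-\pi\ii})$ and $\mathbf k:=\operatorname{Diag}(k_j\Id_{m_j})$. Then
$$T:=E(z)^{-1}E(z')=\Omega\,(-x/x_*)^{\mathbf k},$$
where $\Omega$ is constant and block diagonal.

The block $j$ has $k_j$ polar directions $w$ in $]d,d+2\pi[$, and the sum of the $d+\pi-w$ over them is $-\varphi_j$. By \eqref{period} and the tameness of $D_w^{\pm1}$ at $w$, the matrix $e^{2\pi\varphi_j/\e}\Omega_j$ and its inverse are tame.

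For a series $X$ in the block $(i,j)$, define
$$|X|:=\|X\|_{d-\pi}\,e^{\pi(\varphi_i-\varphi_j)/\e},\qquad X':=\Omega_iX(\mathfrak qx)\Omega_j^{-1}.$$
For a monomial in the chamber $c$, with $\varsigma=\varsigma(d)$, we have
\begin{equation}\label{flat}
|X|=\|X\|_d\,e^{-\pi\varsigma/\e},\qquad |X'|=e^{o(1/\e)}\|X\|_d\,e^{\pi\varsigma/\e}.
\end{equation}
Since $d\notin\Sigma$, the numbers $|\varsigma|$ are bounded below. Call a unipotent matrix \emph{admissible} if all its blocks satisfy $|X|\le e^{o(1/\e)}$. Admissible matrices form a group.

\begin{lem}\label{adm}
The matrix $N(x):=E(z)^{-1}\mathcal H^c(z)^{-1}\mathcal H^c(z')E(z)$ is admissible.
\end{lem}

\begin{proof}
Let $c_-$ be the chamber immediately to the right of $d-\pi$, and $c_+:=c_-+2\pi$. Write $\mathcal H^c(z)^{-1}\mathcal H^c(z')$ as the product of
$$\mathcal H^c(z)^{-1}\mathcal H^{c_-}(z),\qquad \mathcal H^{c_-}(z)^{-1}\mathcal H^{c_+}(z'),\qquad \mathcal H^{c_+}(z')^{-1}\mathcal H^c(z').$$

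The first factor contributes to $N$ the product of the transports to $c$ of the $S_w^{-1}$ with $d-\pi<w<d$. Each block of such a transport is a monomial $X$ with wall $w$, so $\varsigma=\ell(d-w)$. By \eqref{transport} and Lemma \ref{wall},
$$\|X\|_d\le e^{o(1/\e)}e^{\pi|\varsigma|/\e}.$$
Since $\varsigma>0$, \eqref{flat} shows that this contribution is admissible.

The third factor contributes the matrices $TX(\mathfrak qx)T^{-1}$, where $X$ is the transport of $S_w^{-1}$ and $d<w\le d+\pi$. Their blocks have the same norm as those of $X'$. The same bound on $\|X\|_d$ holds, now with $\varsigma<0$, and \eqref{flat} applies again.

By \eqref{period}, the second factor contributes the transport from $c_-$ to $c$ of the matrix $A^{c_-}(x)^{-1}MA^{c_+}(\mathfrak qx)M^{-1}$, which is tame at $d-\pi$. The number of polar directions of $j$ in $]\theta,d[$ is $\big(\varphi_j-\phi_j(\theta)+k_j(d-\theta)\big)/2\pi$. Integrating this over $[d-\pi,d]$, we find that the block $(i,j)$ of the transport satisfies
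$$\e\log|X|\le o(1)+\int_{d-\pi}^d(\phi_i-\phi_j)-\ell\pi^2/2 .$$
The integral of $\phi_j$ over an interval of length $\pi$ vanishes if $k_j$ is even, and has modulus at most $\pi^2/2$ if $k_j$ is odd. If $\ell=1$, one of the two slopes is even. So the right hand side is at most $o(1)$ in all cases.
\end{proof}

Let
$$\vartheta(x):=\prod_{n\ge0}(1-\mathfrak q^{-n}x_*/x)(1-\mathfrak q^{-n-1}x/x_*).$$
It satisfies $\vartheta(\mathfrak qx)=-(x/x_*)\vartheta(x)$, and its zeros are simple and lie over $-\lambda q^\Z$. It is tame at $d-\pi$, and $\vartheta-1$ is negligible for $|\theta-d|<\pi$.

We look for a unipotent Laurent series $Z$ such that
$$H:=W^c\,\vartheta^{-\mathbf k}Z\vartheta^{\mathbf k}\,E^{-1}$$
is single valued. This condition reads
$$Z=\big(\vartheta^{\mathbf k}N\vartheta^{-\mathbf k}\big)Z' ,$$
and the matrix in brackets is admissible by Lemma \ref{adm}. We solve by induction on the height. The equation for a block is $Z_{ij}-Z_{ij}'=R_{ij}$, where $|R_{ij}|\le e^{o(1/\e)}$ by the induction hypothesis.

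On a monomial, the map $X\mapsto X'$ is an exponentially strong contraction if $\varsigma<0$, and its inverse is one if $\varsigma>0$. So the equation is solved monomial by monomial, and $|Z_{ij}|+|Z'_{ij}|\le C|R_{ij}|$. Thus $Z$ exists, and both $Z$ and $Z'$ are admissible.

By \eqref{flat}, the monomial $X$ of degree $n$ in $Z_{ij}$ satisfies
$$\|X\|_\theta\le e^{o(1/\e)}\exp\Big(\frac{-\pi|\varsigma|+2\pi|n|\,|\theta-d|}\e\Big).$$
For $n\ne0$ we have $|\varsigma|\ge2\pi|n|-|\varphi_i|-|\varphi_j|\ge2|n|\operatorname{dist}(d,\mathcal P)$. For $n=0$ we have $\varsigma\ne0$. Hence $Z-\Id$ is negligible for $|\theta-d|<\operatorname{dist}(d,\mathcal P)$.

Now $F^{-1}H$ is a single valued unipotent gauge transformation from the diagonal system to the triangular one. Its block $(i,j)$ has poles only on $-\lambda q^\Z$, of order at most $k_i-k_j$. By the uniqueness in Theorem \ref{rsz}, $H=H^{[\lambda]}$. Therefore
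$$U^{[\lambda]}K^d=HE=W^c\,\vartheta^{-\mathbf k}Z\vartheta^{\mathbf k},$$
which converges to $\wt U^d$ by Step 3. This proves Theorem \ref{main}. \qed

\begin{rem}\label{ramif}
If the slopes have a common denominator $n>1$, put $z=t^n$. Then $\dq$ is $\frac{q^{1/n}-1}{q-1}$ times the operator $\delta_{q^{1/n}}$ in the variable $t$. So $\Delta_q$ becomes a discretization with integral slopes, and the theorem applies in the variable $t$.

The theorem also covers systems $z^k\dq Y=B(z,q)Y$, where $B$ converges uniformly on a disc and the limit of $B(0,q)$ has distinct non zero eigenvalues. A cyclic vector of this constant matrix turns such a system into a discretization.
\end{rem}

\subsection{Stokes matrices and the connection matrix}\label{s52}

\begin{coro}\label{cor1}
Let $w\in\Sigma\setminus\mathcal P$, and let $d=\arg\lambda<w<d'=\arg\lambda'$ be close to $w$. Then the $q$-Stokes matrix $(U^{[\lambda]}K^d)^{-1}U^{[\lambda']}K^d$ converges, on a sector around $w$, to the constant unipotent matrix $(\wt U^-)^{-1}\wt U^+$.
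\end{coro}

\begin{proof}
We have $K^d=K^{d'}$, and both sectors of Theorem \ref{main} contain $w$.
\end{proof}

Suppose now that the $b_\nu$ are polynomials of bounded degree, and that the assumptions on the Newton polygon also hold at $\infty$. In the variable $1/z$, the operator $\dq^*$ becomes $\dq$. So $\Delta_q^*$, multiplied by a power of $z$, is a discretization of $\wt\Delta^*$ at $\infty$.

Let $U_\infty^*$ be the matrix of rows attached to its normalized solutions, with poles on $-\lambda q^\Z$, and let $\wt U_\infty^{*,d}$ be the limit given by Theorem \ref{main}. By the uniqueness in Theorem \ref{rsz}, the inverse of $U_\infty^*$ is the solution of \cite{RSZ} for $\Delta_q$ at $\infty$. Birkhoff's connection matrix is
$$\mathbf P^{[\lambda]}:=U_\infty^*\,U^{[\lambda]}K^d .$$

\begin{coro}\label{cor2}
Suppose that $d=\arg\lambda$ is neither an exceptional direction at $0$ or $\infty$, nor the argument of a non zero root of $\wt b_m$. Then $\mathbf P^{[\lambda]}$ converges, on a sector around $d$, to the constant matrix $\wt{\mathbf P}(d):=\wt U_\infty^{*,d}\,\wt U^d$, computed along the ray of argument $d$.
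\end{coro}

\begin{proof}
Apply Theorem \ref{main} at both ends, and propagate the convergence along the ray.
\end{proof}

The matrix $\wt{\mathbf P}(d)$ is piecewise constant. When the three kinds of excluded directions are distinct, each of its jumps gives one of three things: a transition matrix of $(\wt U^d)$, a transition matrix at $\infty$, or the monodromy around the singularities on one ray.

It remains to see that no information is lost in the limit. Call the equation \emph{generic} if every block of positive slope has size one, and no direction is polar for two blocks. This says that the singularities of $\Delta_q$ that tend to $0$ do so along distinct rays. It is the analogue of Sauloy's assumption that the intermediate singularities lie on distinct spirals.

\begin{theo}\label{stokes}
Consider two generic equations with the same $z^Le^{\mathbf Q}$ and the same transition matrices $(\wt U^d)^{-1}\wt U^{d'}$. Then they have the same Stokes matrices, and they are equivalent over $\C(\{z\})$.
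\end{theo}

\begin{proof}
Mark the objects of the second equation with a prime. The matrix $T:=\wt U'^d(\wt U^d)^{-1}$ does not depend on $d$, and it is single valued. We prove that $T\wt Y^{\mathbf d}=\wt Y'^{\mathbf d}$ for all $\mathbf d$. We argue by induction on the largest slope $k$, for systems, to which \S\ref{s1} applies without change. The claim is clear if there is only one block.

Let $k_j=k$. Where $e^{Q_j}$ decays, the column $\wt U_j^\theta$ has the formal asymptotics, by Lemma \ref{twist}(2). Where $e^{Q_j}$ grows, that is, within $\pi/2k$ of a polar direction $w$ of $j$, the row $j$ of $(\wt Y^w)^{-1}$ has the formal asymptotics. By Lemma \ref{twist}(3) and genericity, this row is proportional to the row $j$ of $(\wt U^+)^{-1}$. So $T$ respects these columns and these rows, up to scalars.

On a general ray, filter the solutions by $\limsup|z|^k\log\|Y\|$. The negative steps of this filtration are spanned by the above columns, and the other steps are the annihilators of the above rows. So $T$ preserves the filtration, and $\log\|T\|\le o(|z|^{-k})$ on general rays.

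Let $H^\theta$ be the sum of $\hat H_k$ in the direction $\theta$. It comes from a system that is the direct sum of the blocks of slope $k$ and of one system with smaller slopes. The matrix $T^\theta:=(H'^\theta)^{-1}TH^\theta$ has the above growth on a sector of opening greater than $\pi/k$. A non zero block between different summands would grow like $\exp(c|z|^{-k})$ on some general ray of this sector. So $T^\theta$ is block diagonal.

The jumps of $H^\theta$ and $H'^\theta$ are unipotent for the same order of the summands. Comparing diagonal blocks, we see that $T^\theta$ does not depend on $\theta$. It therefore maps the family $(\wt U^d)$ of each summand to that of the corresponding summand. The induction hypothesis gives the claim.

In particular $T=\wt Y'^\theta(\wt Y^\theta)^{-1}$ for every $\theta$. So the Stokes matrices agree, and $T$ has moderate growth, hence is meromorphic.
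\end{proof}

\begin{ex}
Let $\wt\Delta=z^2\delta^2-(1+\ii)z\delta+\ii+bz$, which is a confluent hypergeometric equation in $1/z$. There is one slope, with $a=1$ and $a=\ii$, so $H^{[\lambda]}$ is a convergent series that does not depend on $\lambda$. The limit of the normalized solution jumps only at the polar directions $\pi$ and $3\pi/2$. For general $b$, the Borel sum jumps at $-\pi/4$ and $3\pi/4$. So Theorem \ref{main} would be false with $\wt Y^d$ in place of $\wt U^d$.
\end{ex}

We finish by comparing our results with the closest earlier ones, and by stating what remains open.

\begin{rem}
Theorem 2.6 of \cite{DVZ} concerns series of level one whose Borel transform satisfies a Fuchsian equation, non resonant at $\infty$. Theorem \ref{series} allows any number of levels, and analytic coefficients. For the block of slope $0$, Theorem \ref{main} says that the sums of \cite{RSZ} converge to the ordinary multisums. The corresponding statement in \cite{D1} concerns other sums, and assumes polynomial coefficients. The equations constructed in \cite{D2} need not be discretizations in our sense, so the main theorem of that paper is not a special case of ours.
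\end{rem}

\begin{rem}
We do not give a closed formula for the constants $K_I(q)$, and we treat only real $q$. Theorem \ref{main} holds for every equation, but Theorem \ref{stokes} is proved only for generic ones. Inside a block of size greater than one, the characteristic roots may be congruent modulo $q^\Z$ for values of $q$ arbitrarily close to $1$, and we make no claim about a finer decomposition.
\end{rem}

\end{document}
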